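# A Sharp Constant-Factor Dichotomy of Functions in Multiterminal Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Kobayashi asked for which functions of $L$ separately encoded i.i.d. sources the Slepian–Wolf region cannot be improved. They gave a necessary condition, which is also sufficient for $L=2$. For more terminals, Watanabe gave a sufficient condition that rests on conditional independence. We prove a converse bound that needs no conditional independence and holds for every error probability below one. It yields a dichotomy for every $L$. If the Han–Kobayashi condition fails, the Slepian–Wolf rates can be reduced by an arbitrarily large factor. If it holds, they can be reduced by at most the factor $\binom{L-1}{\lfloor (L-1)/2\rfloor}$, and this constant is best possible. The cases in which our bound gives exact optimality strictly include Watanabe's i.i.d. cases. Finally, we show that deciding exact optimality is coNP-hard when $L$ is part of the input, even for binary sources.

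## I. Introduction

Suppose that $L$ terminals observe correlated sources and send one message each to a decoder, which must evaluate a function $f$ at every time instant. Any rates in the Slepian–Wolf (SW) region [11] suffice, because they let the decoder recover the sources. Körner and Marton [8] showed that linear codes can do much better for some functions.

Han and Kobayashi [7] studied the class $\mathcal F^{\rm iid}_{\rm SW}$ of functions whose rate region equals the SW region for every i.i.d. source with full support. They found a necessary condition for membership, which we call the HK condition, and proved it sufficient for two terminals. Kuzuoka and Watanabe [9] treated two terminals for the larger class of smooth sources.

The work closest to ours is by Watanabe [15]. His converse applies when the function value makes groups of sources conditionally independent, and it can be used recursively. It solves the classification problem for smooth sources. For i.i.d. sources it extends the sufficient conditions of [7], but leaves a gap to the HK condition. In another direction, Tsujino and Watanabe [14] recently determined the sources for which the SW region is optimal for the binary modulo-sum.

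Three questions motivate this paper.

1. What can be proved when the function induces no conditional independence?
2. What does the HK condition characterize when $L\ge3$?
3. Can membership in $\mathcal F^{\rm iid}_{\rm SW}$ be decided by a simple test for all $L$, as it can for smooth sources?

Theorem 1 answers the first question. It shows that an achievable rate tuple falls into the SW region once each rate is multiplied by the width of a certain partially ordered set. These multipliers are optimal, and the bound holds for every error probability below one.

Theorem 2 answers the second. The HK condition holds if and only if SW coding is optimal up to a constant factor, and the best constant for $L$ terminals is
$$\kappa_L:=\binom{L-1}{\lfloor (L-1)/2\rfloor}.$$
Since $\kappa_2=1$, this contains the two-terminal theorem of [7], together with a strong converse. The next values are $\kappa_3=2$, $\kappa_4=3$ and $\kappa_5=6$.

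Theorem 3 answers the third question negatively, unless $\mathrm P=\mathrm{NP}$. Width one guarantees exact optimality, whereas at width two deciding exact optimality is already coNP-hard.

The main new step is to split the source entropy into layers indexed by sets of terminals, and to charge these layers to the messages along chains of sets. The other ingredients have the following origins.

- The layers are built with the functional representation lemma [5], and the estimates use information-spectrum methods [6].
- Splitting the communication by the chain rule is as in the secret-key converse of Csiszár and Narayan [3].
- Lemma 1 extends the argument of Kuzuoka and Watanabe [10], also used in [15], to nonvanishing error.
- Our codes are block versions of the Ahlswede–Han scheme [1], as are those of [14]. They build on the construction behind the necessary condition in [7].

### Organization of Paper

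Section II defines the problem, and Section III illustrates the approach. Section IV contains the general bound. Section V derives the dichotomy, and Section VI treats exact optimality. Section VII concludes, and the Appendix supplies the auxiliary proofs.

### Notations

Let $\mathcal L=\{1,\dots,L\}$ with $L\ge2$. For $A\subseteq\mathcal L$, write $x_A=(x_\ell:\ell\in A)$ and $A^c=\mathcal L\setminus A$. We omit the subscript $\mathcal L$, and the subscript $<j$ collects all indices smaller than $j$. The difference set of two inputs is
$$D(x,\hat x)=\{\ell:x_\ell\ne\hat x_\ell\}.$$
Logarithms have base two, and $\imath(U|S)=-\log P_{U|S}(U|S)$.

## II. Problem Formulation

Let $X=(X_1,\dots,X_L)$ have law $P$ on a finite set $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_L$. We call $P$ *positive* if it has full support. Let $X^n$ consist of $n$ independent copies of $X$. For a function $f$ on $\mathcal X$, let $f^n$ denote its symbol-wise extension.

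In a code of length $n$, terminal $\ell$ sends $M_\ell=\varphi_\ell(X_\ell^n)\in\mathcal M_\ell$, and the decoder outputs $\psi(M)$. Let $G_n\subseteq\mathcal X^n$ be the set of inputs on which the output equals $f^n$.

For $0\le\varepsilon<1$, the region $\mathcal R_\varepsilon(P|f)$ consists of the tuples $R$ for which some sequence of codes satisfies
$$\liminf_n\Pr(X^n\in G_n)\ge1-\varepsilon,\qquad \limsup_n\tfrac1n\log|\mathcal M_\ell|\le R_\ell\quad(\ell\in\mathcal L).$$
We write $\mathcal R=\mathcal R_0$. Each of these regions contains the SW region
$$\mathcal R_{\rm SW}(P)=\Big\{R:\sum_{\ell\in B}R_\ell\ge H(X_B|X_{B^c})\ \text{ for all }B\subseteq\mathcal L\Big\}.$$

**Definition 1 (Gain).** The *gain* $\rho(f)$ is the least $c\ge1$ such that $cR\in\mathcal R_{\rm SW}(P)$ for every positive $P$ and every $R\in\mathcal R(P|f)$. If there is no such $c$, then $\rho(f)=\infty$.

Thus $f\in\mathcal F^{\rm iid}_{\rm SW}$ if and only if $\rho(f)=1$.

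**Definition 2 (Separation).** As in [15], the projection of $f$ to $A$ is
$$f_A(x_A)=\big(f(x_A,z):z\in\mathcal X_{A^c}\big),$$
with $f_{\mathcal L}=f$. The set $A$ *separates* $x$ and $\hat x$ if $D(x,\hat x)\subseteq A$ and $f_A(x_A)\ne f_A(\hat x_A)$.

**Definition 3 (HK Condition).** A function satisfies the *HK condition* if any two distinct inputs $x,\hat x$ are separated by $D(x,\hat x)$.

This restates the necessary condition of [7]; see [15, Proposition 6].

## III. An Overview of the Approach

This section is informal. Suppose that terminal 1 shares a key $K$ with terminal 2 at one time instant, and a key $K'$ with terminal 3 at another. Suppose also that the function asks for $K$ only in the rare event that terminal 3 observes an unexpected letter, and likewise for $K'$ and terminal 2.

Terminal 1 can then send just $K+K'$. When terminal 3 deviates, a linear code of small rate exposes its key $K'$, and the decoder obtains $K$. One transmitted symbol therefore serves both $\{1,2\}$ and $\{1,3\}$, which saves a factor of two.

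Our converse shows that such reuse accounts for the largest possible saving. We divide $H(X)$ into layers, one for each set $A$ in a suitable family. The terminals in $A$ must pay for the layer of $A$. A terminal may use the same bits to pay for incomparable sets, but its payments for nested sets add up. Its rate is therefore counted at most as often as the number of chains needed to cover the sets that contain it.

## IV. General Result

A *family* is a collection $\mathscr A$ of nonempty subsets of $\mathcal L$ that includes $\mathcal L$. It is *separating for $f$* if any two distinct inputs are separated by one of its members.

**Definition 4 (Width).** The *width* $w_\ell=w_\ell(\mathscr A)$ is the largest number of pairwise incomparable members of $\mathscr A$ that contain $\ell$.

By Dilworth's theorem [4], the members that contain $\ell$ can be partitioned into $w_\ell$ chains under inclusion.

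**Theorem 1.** Let $\mathscr A$ be a family.

1. *(Converse.)* Let $f$ be any function, and let $g$ be a function on $\mathcal X$ such that every pair with $g(x)\ne g(\hat x)$ is separated, with respect to $f$, by a member of $\mathscr A$. For every positive $P$, every $\varepsilon\in[0,1)$ and every $R\in\mathcal R_\varepsilon(P|f)$,
$$\sum_{\ell\in B}w_\ell R_\ell\ \ge\ H(g(X)|X_{B^c})\qquad\text{for all }B\subseteq\mathcal L.\tag{1}$$
In particular, if $\mathscr A$ is separating for $f$, then
$$(w_1R_1,\dots,w_LR_L)\in\mathcal R_{\rm SW}(P).\tag{2}$$

2. *(Achievability.)* No multiplier in (2) can be lowered, even for $\varepsilon=0$. Precisely, suppose that (2) holds with nonnegative numbers $c_\ell$ in place of $w_\ell$, for all alphabets, all $f$ for which $\mathscr A$ is separating, all positive $P$ and all $R\in\mathcal R(P|f)$. Then $c_\ell\ge w_\ell$ for every $\ell$.

### A. Proof of Converse Part of Theorem 1

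The following lemma, proved in Appendix B, is the only place where positivity is used.

**Lemma 1.** Let $P$ be positive and let $A\ne\emptyset$. For every sequence of codes, there are lists $\Lambda_n(m_A,x^n_{A^c})$ of size at most $2^{o(n)}$ such that
$$\Pr\big(X^n\in G_n,\ f_A^n(X_A^n)\notin\Lambda_n(M_A,X^n_{A^c})\big)\to0 .$$

*Step 1: the layers.* Fix $B$. Enumerate $\mathscr A$ as $A_1,\dots,A_N$ in order of nonincreasing size, and put $V_j=f_{A_j}(X_{A_j})$ and $T_0=X_{B^c}$. For $j=1,\dots,N$ in turn, let
$$S_j=(X_{A_j^c},T_0,\dots,T_{j-1}).$$
By Lemma 4 in Appendix A, there is a finite random variable $T_j$ such that

- (i) $T_j$ is independent of $S_j$;
- (ii) $V_j$ is a function of $(S_j,T_j)$;
- (iii) $T_j$ and $X$ are conditionally independent given $(V_j,S_j)$.

Using (i), (iii) and (ii), in this order, we get
$$I(X;T_j|T_{<j})=I(X;T_j|S_j)=I(V_j;T_j|S_j)=H(V_j|S_j).$$

Suppose that $x$ and $\hat x$ both have positive probability together with the same value of $(T_0,\dots,T_N)$. If $D(x,\hat x)\subseteq A_j$, they give the same $S_j$, and by (ii) the same $V_j$. Thus no member of $\mathscr A$ separates them, and so $g(x)=g(\hat x)$. Hence $g(X)$ is a function of $(T_0,\dots,T_N)$, and
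$$H(g(X)|X_{B^c})\le I(X;T_1,\dots,T_N|T_0)=\sum_{j=1}^NH(V_j|S_j).\tag{3}$$

*Step 2: the cost of one layer.* Take $n$ independent copies of all these variables, and a sequence of codes achieving $R$. For sequences of random variables, write $a_n\lesssim b_n$ if
$$\Pr(X^n\in G_n,\ a_n>b_n+n\delta)\to0\qquad\text{for every }\delta>0.$$
This relation is transitive and is preserved by finite sums.

The law of large numbers gives $nH(V_j|S_j)\lesssim\imath(V_j^n|S_j^n)$. The chain rule gives
$$\imath(V_j^n|S_j^n)=\imath(M|S_j^n)-\imath(M|S_j^n,V_j^n)+\imath(V_j^n|M,S_j^n).$$
The last term is $\lesssim0$ by Lemma 1 and Lemma 5(b). By (ii) and (iii), $\imath(M|S_j^n,V_j^n)=\imath(M|S_j^n,T_j^n)$. Expanding over the messages, we obtain
$$nH(V_j|S_j)\lesssim\sum_{\ell\in A_j\cap B}\Delta_{\ell,j},\tag{4}$$
where
$$\Delta_{\ell,j}=\imath(M_\ell|M_{<\ell},S_j^n)-\imath(M_\ell|M_{<\ell},S_j^n,T_j^n).$$
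The terms with $\ell\notin A_j\cap B$ are absent because $M_\ell$ is then a function of $S_j^n$.

*Step 3: summing along chains.* Let $A_{j_1}\supsetneq\dots\supsetneq A_{j_k}$ be a chain. Then $j_1<\dots<j_k$, and $S_{j_{a+1}}$ determines $(S_{j_a},T_{j_a})$. Lemma 5(a) gives
$$\imath(M_\ell|M_{<\ell},S^n_{j_{a+1}})\lesssim\imath(M_\ell|M_{<\ell},S^n_{j_a},T^n_{j_a}).$$
So the sum along the chain telescopes. Using $\imath\ge0$ and then Lemma 5(b),
$$\sum_{a=1}^k\Delta_{\ell,j_a}\lesssim\imath(M_\ell|M_{<\ell},S^n_{j_1})\lesssim nR_\ell .\tag{5}$$

Sum (4) over $j$. For each $\ell\in B$, partition the sets containing $\ell$ into $w_\ell$ chains and apply (5) to each. This yields
$$n\sum_jH(V_j|S_j)\lesssim n\sum_{\ell\in B}w_\ell R_\ell.$$
Both sides are deterministic, and $\liminf_n\Pr(X^n\in G_n)>0$. The inequality therefore holds in the ordinary sense, and (3) gives (1). Taking $g$ to be the identity gives (2). ∎

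### B. Proof of Achievability Part of Theorem 1

All codes in this paper have the following form. Fix $m$ and put $Y_\ell=X_\ell^m$. A *scheme* consists of

- a function $U_\ell$ of $Y_\ell$ for each $\ell$;
- for each $\ell\ge2$, a function $\alpha_\ell$ of $Y_1$ and a function $\beta_\ell$ of $Y_\ell$, with values in a common finite set.

Put $W_\ell=0$ if $\alpha_\ell=\beta_\ell$, and $W_\ell=(\alpha_\ell,\beta_\ell)$ otherwise. Let $W=(W_2,\dots,W_L)$. The scheme *computes $f$* if $(U,W)$ determines $f^m(Y)$ for every value of $Y$.

**Lemma 2** (cf. [1], [8]). If a scheme computes $f$, then $\mathcal R(P|f)$ contains every $R$ with
$$mR_\ell>H(U_\ell|U_{<\ell})+H(W|U)\qquad(\ell\in\mathcal L).\tag{6}$$

*Proof.* Represent $W_\ell$ by the difference of the unit vectors indexed by $\beta_\ell$ and $\alpha_\ell$, over $\mathbb F_3$. This representation is one-to-one, and it expresses $W$ as a sum $\sum_\ell\phi_\ell(Y_\ell)$ of vectors over $\mathbb F_3$.

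Now code over many blocks. The terminals convey $U$ by SW coding, at rates slightly above $H(U_\ell|U_{<\ell})$ per block. Each terminal also applies the same uniformly random linear map, of rate slightly above $H(W|U)$, to its sequence of vectors $\phi_\ell(Y_\ell)$. The sum of these messages is a universal hash of the sequence of $W$'s. With $U$ as side information, the decoder recovers that sequence with vanishing average error probability, so some fixed linear map does as well. ∎

The right side of (6) is continuous in $P$ on the whole probability simplex. We may therefore evaluate it at a nonpositive law $P_0$ and approach $P_0$ by positive laws.

By symmetry, it suffices to prove $c_1\ge w:=w_1$. If $w=1$, take the identity function and independent uniform bits. Otherwise, let $\mathscr E\subseteq\mathscr A$ consist of $w$ pairwise incomparable sets that contain 1.

*The function.* Let $\mathcal X_1=\mathscr E\times\mathbb Z_q$, and let $\mathcal X_\ell=\mathbb Z_q\cup\{*\}$ for $\ell\ge2$. For $x_1=(E,k)$, we call $k$ the key, and we define the prediction
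$$\pi_\ell(x_1)=\begin{cases}k,&\ell\in E,\\ *,&\ell\notin E.\end{cases}$$
Call $x$ *masked* if $x_\ell=\pi_\ell(x_1)$ for every $\ell\in E\setminus\{1\}$ and for at least one $\ell\notin E$. Define
$$f(x)=\begin{cases}(0,E,x_{E^c}),&x\text{ masked},\\(1,x),&\text{otherwise.}\end{cases}$$

Two distinct inputs with the same value are masked, have the same $E$, and differ exactly on $E$. Replacing all their letters outside $E$ by $0$ unmasks both, so $E$ separates them. All other pairs are separated by $\mathcal L$. Thus $\mathscr A$ is separating for $f$.

*The scheme.* Terminal 1 divides the $m$ positions into groups. The $a$th group contains the position of the $a$th occurrence of each $E\in\mathscr E$ that occurs at least $a$ times. Let $U_1$ consist of the sequence of sets $E$ and the sum of the keys in each group. For $\ell\ge2$, let $U_\ell$ be constant, $\alpha_\ell=\pi_\ell^m(Y_1)$ and $\beta_\ell=Y_\ell$.

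We check that this scheme computes $f$. Let $C=\{\ell\ge2:W_\ell\ne0\}$. For $\ell\in C$, both $Y_\ell$ and its prediction are known. For the other $\ell\ge2$, the two are equal. Hence the whole input at a position is known as soon as its key is. For a position with set $E$, there are three cases.

- If $C$ meets $E$, the key can be read from a known prediction.
- If $C=E^c$, then $C$ meets every other member of $\mathscr E$, by incomparability. All other keys in the group are known, and their sum with the present key is part of $U_1$.
- If $C\subsetneq E^c$, the input is masked. Its letters on $C$ are known and its letters on $E^c\setminus C$ equal $*$, so its function value is known.

*The rates.* Under $P_0$, let $X_1$ be uniform and let $X_\ell=\pi_\ell(X_1)$ for $\ell\ge2$. Then $W$ is constant and $H(X)=\log(wq)$. By the law of large numbers, the expected number of groups is $m/w+o(m)$, so
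$$\tfrac1mH(U_1)\le\log w+\big(\tfrac1w+o(1)\big)\log q .$$
As $P\to P_0$, Lemma 2 gives achievable tuples tending to $(H(U_1)/m,0,\dots,0)$. Apply the sum-rate inequality of the SW region and let $m\to\infty$:
$$c_1\Big(\log w+\frac{\log q}{w}\Big)\ge\log(wq).$$
Letting $q\to\infty$ gives $c_1\ge w$. ∎

## V. Classification up to a Constant Factor

**Theorem 2.** Let $L\ge2$.

1. If $f$ satisfies the HK condition, then $\kappa_LR\in\mathcal R_{\rm SW}(P)$ for every positive $P$, every $\varepsilon\in[0,1)$ and every $R\in\mathcal R_\varepsilon(P|f)$. In particular, $\rho(f)\le\kappa_L$.
2. If $f$ violates the HK condition, then $\rho(f)=\infty$.
3. The supremum of $\rho(f)$ over all functions of $L$ sources that satisfy the HK condition equals $\kappa_L$.

Part 2 is a quantitative form of the necessity result of [7]. We state the code for blocks, since Section VI needs it in that form.

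Let $y,\hat y\in\mathcal X^m$, and suppose that $A=\{\ell:y_\ell\ne\hat y_\ell\}$ contains 1. The *merging scheme* of $y$ and $\hat y$ is defined as follows.

- For $\ell\in A$, let $U_\ell$ be a new symbol $\square$ if $Y_\ell\in\{y_\ell,\hat y_\ell\}$, and let $U_\ell=Y_\ell$ otherwise. Put $\sigma_\ell=\mathbf 1[Y_\ell=\hat y_\ell]$. For $\ell\ne1$, let $\alpha_\ell=\sigma_1$ and $\beta_\ell=\sigma_\ell$.
- For $\ell\notin A$, let $U_\ell=Y_\ell$ and $\alpha_\ell=\beta_\ell=0$.

**Lemma 3.** If $f_A^m(y_A)=f_A^m(\hat y_A)$, then the merging scheme computes $f$.

*Proof.* If some $W_\ell\ne0$, then $\sigma_1$ is known, hence every $\sigma_\ell$ is known, and so is $Y$. Otherwise all $\sigma_\ell$ are equal. If $U_\ell\ne\square$ for some $\ell\in A$, they all equal $0$, and again $Y$ is known. In the remaining case, $Y_A\in\{y_A,\hat y_A\}$ and $Y_{A^c}$ is known. Both possibilities give the same value of $f^m$. ∎

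*Proof of Theorem 2.* Let $\mathscr A$ consist of all nonempty subsets of $\mathcal L$. If some set separates $x$ and $\hat x$, then so does $D(x,\hat x)$. Hence $\mathscr A$ is separating for $f$ exactly when $f$ satisfies the HK condition. By Sperner's theorem [12], the largest antichain of subsets of an $(L-1)$-element set has size $\kappa_L$, so every $w_\ell$ equals $\kappa_L$. Parts 1 and 3 now follow from Theorem 1.

For Part 2, take distinct $x,\hat x$ that are not separated by $D(x,\hat x)$, and relabel the terminals so that this set contains 1. Use their merging scheme with $m=1$. Under the uniform law on $\{x,\hat x\}$, both $U$ and $W$ are constant, while $H(X)=1$. By Lemma 2, positive laws approaching this one have achievable sum rates tending to $0$, whereas their SW sum rates tend to $1$. ∎

**Remark 1.** The i.i.d. assumption cannot be relaxed to smoothness. By [15, Theorem 3] and its proof, either the SW region is optimal for $f$ for all smooth sources, or some power $f^m$ violates the HK condition. In the latter case, Part 2 applied to $f^m$ gives an unbounded gain over block-i.i.d. smooth sources.

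## VI. Exact Optimality

### A. Width One

For a nonempty set $A$, let $\mathcal C_A$ be the set of pairs of distinct inputs with $D(x,\hat x)\subseteq A$ that $A$ does not separate. Regard the difference sets of these pairs as the edges of a hypergraph. Call $A$ *linked* if these edges cover $A$ and the hypergraph is connected.

**Corollary 1.** If $f$ has no linked set, then $\mathcal R_\varepsilon(P|f)=\mathcal R_{\rm SW}(P)$ for every positive $P$ and every $\varepsilon\in[0,1)$.

*Proof.* Build a family starting from $\mathcal L$. Whenever $A$ is added, also add those connected components of its hypergraph that contain an edge. They are disjoint proper subsets of $A$, so the process ends and all widths equal one.

Given distinct $x,\hat x$, take the smallest member that contains $D(x,\hat x)$. If it did not separate them, $D(x,\hat x)$ would lie in one of its components, which is a smaller member. So the family is separating, and (2) applies. ∎

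We compare this with the test of [15, Theorem 2 and Corollary 2]. That test asks for nontrivial partitions $\Pi_1,\dots,\Pi_k$ of $\mathcal L$ and coordinatewise maps $\lambda_1,\dots,\lambda_k$ on $\mathcal X$, with $\lambda_k$ injective. Writing $g_0=f$ and $g_i=(g_{i-1},\lambda_i)$, it requires the following for each $i$.

- (a) On each fibre of $g_{i-1}$, only the coordinates in one block of $\Pi_i$ vary.
- (b) For each block $C$ of $\Pi_i$, the projection $(g_{i-1})_C$ determines the coordinates of $\lambda_i$ in $C$.

**Proposition 1.** A function that passes this test has no linked set. The converse is false.

*Proof.* Suppose that $A$ is linked. We show by induction that $g_i$ is constant on every pair in $\mathcal C_A$, which is impossible for $i=k$. The claim is clear for $i=0$. Assume it for $i-1$. By (a) and connectedness, $A$ lies in one block $C$ of $\Pi_i$. The set $\mathcal C_A$ is closed under changing the common letters outside $A$, so $(g_{i-1})_C$ is also constant on each pair. By (b), so is $\lambda_i$, and hence so is $g_i$.

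For the second statement, let $p$ be the function on $\{0,1,2\}^2$ with rows $(0,3,3)$, $(0,4,2)$, $(1,1,2)$, taken from [15, Table I]. Define
$$f(x_1,x_2,0)=p(x_1,x_2),\qquad f(x_1,x_2,1)=5.$$
Since $f$ determines $x_3$, no set containing 3 is linked. The edges for $\{1,2\}$ are singletons, and $f_{\{1\}}$ and $f_{\{2\}}$ are injective. So $f$ has no linked set.

On the other hand, the fibre of $5$ forces the partition $\{\{1,2\},\{3\}\}$ in (a). The value of $p$ determines no nonconstant function of $x_1$ alone or of $x_2$ alone. Thus every $g_i$ has the same fibres as $f$, and the test fails. ∎

### B. Width Two

We now specify a function on $\{0,1\}^L$ by a list of disjoint pairs of inputs. The function is constant on each listed pair and identifies no other inputs. In this representation, equalities between projections can be tested by counting listed pairs. The HK condition and the pseudo identity criterion of [15, Theorem 3] are therefore decidable in polynomial time.

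**Theorem 3.** Given such a list, it is coNP-hard to decide whether $f\in\mathcal F^{\rm iid}_{\rm SW}$. This holds even if the inputs in each pair are at Hamming distance two and $f$ has a separating family whose widths are at most two.

*Proof.* We map a formula to a function that belongs to $\mathcal F^{\rm iid}_{\rm SW}$ exactly when the formula is unsatisfiable.

*The construction.* Start with an instance of 3-SAT in which each clause has distinct variables, and repeat every clause 64 times. As in [13], replace the $k$ occurrences of each variable by new variables $v_1,\dots,v_k$, and add the clauses $v_i\vee\neg v_{i+1}$ cyclically. After complementing variables where necessary, each variable occurs in exactly three distinct clauses, once negatively and twice positively. There are now $\nu\ge64$ variables and at least $\nu$ clauses.

Number the clauses $2,\dots,L$, and let $e_1,\dots,e_L$ be the unit vectors of $\mathbb F_2^L$. Give each variable a base point, with different base points at distance at least 8. Since $L\ge8\lceil\log\nu\rceil$, we can use binary expansions with every digit repeated eight times.

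Consider a variable with base point $u$ that occurs negatively in clause $a$ and positively in clauses $b$ and $c$. For these three occurrences, respectively, list the pairs
$$\{u,\ u+e_1+e_a\},\qquad\{u+e_1,\ u+e_b\},\qquad\{u+e_a,\ u+e_1+e_a+e_c\}.\tag{7}$$
A pair belonging to clause $\ell$ has difference $e_1+e_\ell$. The six points are distinct and lie within distance 3 of $u$. Points of different variables are therefore at distance at least 2.

For each $\ell\ge2$, the projection $f_{\{\ell\}}$ is injective, because no pair has distance one. The projection $f_{\mathcal L\setminus\{\ell\}}$ is injective as well. Otherwise two listed pairs would be translates of each other by $e_\ell$. They would belong to the same variable and have the same difference, which (7) excludes. Consequently $\{\mathcal L,\mathcal L\setminus\{2\},\mathcal L\setminus\{3\}\}$ is separating, and its widths are at most two.

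*Satisfiable formulas.* Fix a satisfying assignment, and let $\Omega$ be the union of the pairs of all true literal occurrences. The points of $\Omega$ that belong to one variable have equal parity. Hence no two points of $\Omega$ are at distance one.

For each clause $\ell$, choose one of its pairs in $\Omega$, say $\{x^{(\ell)},x^{(\ell)}+e_1+e_\ell\}$. Take $m=L-1$ positions indexed by the clauses. Let $y$ and $\hat y$ have the first and the second of these points at position $\ell$. They differ at every terminal, and $f^m(y)=f^m(\hat y)$. By Lemma 3, their merging scheme computes $f$.

Suppose that distinct $z,z'\in\Omega^m$ give the same $U$, and let $C$ be the set of terminals at which they differ. At position $\ell$, they differ exactly in the coordinates $C\cap\{1,\ell\}$. This set is never a singleton, so $C=\mathcal L$. The letter of $z$ at position $\ell$ is then $x^{(\ell)}+\sigma_1e_1+\sigma_\ell e_\ell$. It lies in $\Omega$, which forces $\sigma_\ell=\sigma_1$. Hence $\{z,z'\}=\{y,\hat y\}$.

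Both $y$ and $\hat y$ give $W=0$. Under the uniform law on $\Omega$ we therefore have
$$H(W|U)=0,\qquad H(U)=mH(X)-2|\Omega|^{-m}.$$
By Lemma 2 and continuity, some positive source has an achievable sum rate below $H(X)$. Thus $f\notin\mathcal F^{\rm iid}_{\rm SW}$.

*Unsatisfiable formulas.* Fix any positive $P$. In the notation of (7), set a variable to false if
$$P(u)>P(u+e_1)\quad\text{and}\quad P(u+e_1+e_a)>P(u+e_a),$$
and to true otherwise. Some clause $\ell$ is violated by this assignment.

In each pair of clause $\ell$, we can mark a point $x$ such that $P(x)\le P(x+e_1)$ and $x+e_1$ lies in another pair of the same variable:

- If $\ell=a$, the variable is true, and one of $u$ and $u+e_1+e_a$ will do.
- If $\ell=b$ or $\ell=c$, the variable is false, and we mark $u+e_1$ or $u+e_a$, respectively.

Let $V=f(X)$ and $Z=X_{\mathcal L\setminus\{\ell\}}$. We use a degradation argument, like the one known for the binary modulo-sum (see [2, Problem 16.23] and [14]). From $V$ alone, generate $\tilde Z$ by the following rules.

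- If $V$ is the value on a pair of clause $\ell$ with marked point $x$, output $x+e_1$ with coordinate $\ell$ deleted.
- Otherwise $V$ determines $X_\ell$. Draw $X'$ from $P_{X|V}$. If $X'=x+e_1$ for a marked point $x$, replace it by $x$ with probability $P(x)/P(x+e_1)$. Output the result with coordinate $\ell$ deleted.

Compare the law of $(X_\ell,\tilde Z)$ with $P$. The first rule leaves the mass of $x+e_1+e_\ell$ in place and moves the mass $P(x)$ from $x$ to $x+e_1$. The second rule moves the same mass back. So $(X_\ell,\tilde Z)$ has law $P$.

Now take any codes with vanishing error probability. Apply Lemma 1 to the two injective projections. With Fano's inequality for lists, this gives
$$H(X_\ell^n|M_\ell,Z^n)=o(n),\qquad H(Z^n|M,X_\ell^n)=o(n).$$
By data processing and the equality of laws,
$$H(X_\ell^n|M_\ell,V^n)\le H(X_\ell^n|M_\ell,\tilde Z^n)=H(X_\ell^n|M_\ell,Z^n)=o(n).$$
Fano's inequality also gives $H(V^n|M)=o(n)$. Together these imply $H(X^n|M)=o(n)$. Thus, for every $B$,
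$$\sum_{j\in B}\log|\mathcal M_j|\ge H(M|X^n_{B^c})\ge nH(X_B|X_{B^c})-o(n).$$
Hence $f\in\mathcal F^{\rm iid}_{\rm SW}$. ∎

All functions in this reduction satisfy the HK condition and have $\mathcal L$ as a linked set. So the HK condition is not sufficient for exact optimality, and neither Corollary 1 nor the test of [15] gives a necessary condition. This answers the question, raised at the end of [15], of which of the two conditions is loose: both are.

## VII. Conclusion

For every number of terminals, the HK condition separates the functions of unbounded gain from those of gain at most $\kappa_L$, and $\kappa_L$ cannot be improved. The converse requires neither conditional independence nor vanishing error probability.

Exact optimality has no polynomial-time criterion for general $L$ unless $\mathrm P=\mathrm{NP}$. This statement concerns a growing number of terminals and functions given by their lists of identified inputs. We have not obtained an explicit description of $\mathcal F^{\rm iid}_{\rm SW}$ for a fixed $L\ge3$, and Theorem 3 does not exclude one.

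## Appendix

### A. Technical Lemmas

**Lemma 4** (Functional representation [5, Appendix B]). From finite random variables $(V,S)$ and fresh randomness, one can generate a finite $T$ that is independent of $S$ and such that $V$ is a function of $(S,T)$.

*Proof.* Let $T$ be a table indexed by the support of $S$. Put $T(S)=V$, and draw every other entry $T(s)$ independently from $P_{V|S}(\cdot|s)$. Given any value of $S$, the table has law $\prod_sP_{V|S}(\cdot|s)$. ∎

**Lemma 5** (cf. [6]). For finite random variables $U,S,S'$ and $\gamma>0$, the following hold.

- (a) $\Pr\big(\imath(U|S,S')>\imath(U|S)+\gamma\big)\le2^{-\gamma}$.
- (b) If $|\Lambda(s)|\le K$ for every $s$, then $\Pr\big(U\in\Lambda(S),\ \imath(U|S)>\log K+\gamma\big)\le2^{-\gamma}$.

*Proof.* For (a), apply Markov's inequality to $P(U|S)/P(U|S,S')$, whose mean is at most one. For (b), given $S$, the event involves at most $K$ values, each of probability below $2^{-\gamma}/K$. ∎

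### B. Proof of Lemma 1

If $A=\mathcal L$, the list consisting of the decoder's output suffices. Otherwise write $Z=X_{A^c}$ and $\mathcal Z=\mathcal X_{A^c}$, and set
$$\theta=n^{-2/3},\qquad r=\lceil n^{1/12}\rceil,\qquad J=\lceil n^{5/6}\rceil .$$
As in [10], we run the decoder on modified side information. The modified input may leave $G_n$, so we first show, by the argument of Poincaré's recurrence theorem, that it is likely to return.

*Recurrence.* In one *step*, each position of a sequence in $\mathcal Z^n$ is independently reset, with probability $\theta$, to a uniformly random letter. Let $Z^{(k)}$ be the result of $k$ steps applied to $Z^n$. The pair $(X_A^n,Z^{(k)})$ is i.i.d. with law
$$P_k=(1-\theta_k)P+\theta_k\,(P_{X_A}\times\mathrm{Unif}(\mathcal Z)),\qquad \theta_k=1-(1-\theta)^k\le k\theta.$$
Since $P$ is positive, the $\chi^2$-divergence of $P_k$ from $P$ is $O(k^2\theta^2)$, and so is the relative entropy. By Pinsker's inequality, for $k\le r$ the variational distance between $P_k^n$ and $P^n$ is $O(r\theta\sqrt n)=O(n^{-1/12})$.

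Let $F_k$ be the event that $(X_A^n,Z^{(k)})\in G_n$ but $(X_A^n,Z^{(k+s)})\notin G_n$ for all $s=1,\dots,r$. The events $F_0,\dots,F_r$ are disjoint. The process is a time-homogeneous Markov chain, so $\Pr(F_k)\ge\Pr(F_0)-O(n^{-1/12})$ for $k\le r$. Therefore
$$\Pr(F_0)\le\frac1{r+1}+O(n^{-1/12})\to0.\tag{8}$$

*Candidate tables.* Perform $J$ independent *trials*, each consisting of $r$ steps from $Z^n$. A trial *serves* $(i,z)$ if its first step resets position $i$ to $z$ and its later steps do not reset that position. This has probability
$$p=\theta(1-\theta)^{r-1}/|\mathcal Z|,$$
and both $np$ and $Jp$ tend to infinity.

For each $(s_1,\dots,s_J)\in\{1,\dots,r\}^J$, form a table indexed by the pairs $(i,z)$. Let $j$ be the first trial that serves $(i,z)$. Encode the sequence reached at step $s_j$ of that trial with the encoders of $A^c$, and run the decoder on these messages and $M_A$. The entry $(i,z)$ is the $i$th output symbol. If no trial serves $(i,z)$, use a fixed symbol. This gives $r^J=2^{o(n)}$ tables, which depend only on $M_A$, $Z^n$ and the resets.

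*One table is nearly correct.* Consider the table in which each $s_j$ is the first step at which trial $j$, paired with $X_A^n$, lies in $G_n$, with $s_j=1$ if there is none. On the event $X^n\in G_n$, its entry $(i,z)$ equals $f(X_{A,i},z)$, unless no trial serves $(i,z)$ or $F_0$ occurs in the first trial that does. The resets are independent across trials and independent of the source. Hence
$$\Pr\big(X^n\in G_n,\ \text{entry }(i,z)\text{ is wrong}\big)\le(1-p)^J+\Pr\big(F_0\mid\text{the trial serves }(i,z)\big).$$

Fix $z$, and let $Q$ be the number of positions $i$ for which a given trial serves $(i,z)$. Then $Q$ is binomial with parameters $n$ and $p$. By the Cauchy–Schwarz inequality and (8), the average over $i$ of the last term is
$$\frac{\mathbb E[\mathbf 1_{F_0}Q]}{np}\le\sqrt{\Pr(F_0)\Big(1+\frac1{np}\Big)}\to0 .$$
So the expected number of wrong entries on the event $X^n\in G_n$ is $o(n)$. Fix resets for which this remains true. By Markov's inequality, there is $\eta_n\to0$ such that the probability that $X^n\in G_n$ and more than $\eta_nn$ entries are wrong tends to zero.

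Let $\Lambda_n$ contain every table that differs in at most $\eta_nn$ entries from one of the $r^J$ candidates. It has size $2^{o(n)}$. The table $(f(X_{A,i},z))_{i,z}$ is exactly $f_A^n(X_A^n)$, so the lemma follows. ∎

## References

[1] R. Ahlswede and T. S. Han, "On source coding with side information via a multiple-access channel and related problems in multi-user information theory," *IEEE Trans. Inf. Theory*, vol. 29, no. 3, 1983.

[2] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

[3] I. Csiszár and P. Narayan, "Secrecy capacities for multiple terminals," *IEEE Trans. Inf. Theory*, vol. 50, no. 12, 2004.

[4] R. P. Dilworth, "A decomposition theorem for partially ordered sets," *Ann. of Math.*, vol. 51, 1950.

[5] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

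[6] T. S. Han, *Information-Spectrum Methods in Information Theory*. Springer, 2003.

[7] T. S. Han and K. Kobayashi, "A dichotomy of functions $F(X,Y)$ of correlated sources $(X,Y)$ from the viewpoint of the achievable rate region," *IEEE Trans. Inf. Theory*, vol. 33, no. 1, 1987.

[8] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, vol. 25, no. 2, 1979.

[9] S. Kuzuoka and S. Watanabe, "A dichotomy of functions in distributed coding: An information spectral approach," arXiv:1408.5971.

[10] S. Kuzuoka and S. Watanabe, "On distributed computing for functions with certain structures," arXiv:1602.08204.

[11] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, 1973.

[12] E. Sperner, "Ein Satz über Untermengen einer endlichen Menge," *Math. Z.*, vol. 27, 1928.

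[13] C. A. Tovey, "A simplified NP-complete satisfiability problem," *Discrete Appl. Math.*, vol. 8, 1984.

[14] Y. Tsujino and S. Watanabe, "The condition for structured coding to improve random coding in the binary modulo-sum problem," arXiv:2606.25570.

[15] S. Watanabe, "A classification of functions in multiterminal distributed computing," arXiv:1712.02985.
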